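\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pg}{\mathrm{pg}}
\newcommand{\cpt}{\mathrm{cpt}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
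\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Cohomology of potentially good reduction loci\\
via Hecke operators at an auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Imai and Mieda which compares the cohomology of a
Shimura variety of preabelian type with that of its potentially good reduction locus.
The proof shows that the comparison map is an isomorphism at every neat level,
for $\ell$-adic and for torsion coefficients.
It uses Hecke operators at an auxiliary prime to rescale the periods of degenerating abelian
varieties. The only integral model involved is that of a Siegel modular variety of level prime to $p$.
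\end{abstract}

\section{Introduction}
Let $(G,X)$ be a Shimura datum with reflex field $E$, and let $v$ be a place of $E$ dividing
a prime $p$. Suppose that $(G,X)$ is of preabelian type, that is, it has the same adjoint datum
as some datum of Hodge type. For a neat compact open subgroup $K\subset G(\A^\infty)$,
write $\Sh_K$ for the canonical model of level $K$.
In \cite{IM}, Imai and Mieda constructed a quasi-compact open subset $\Sh_K^\pg$ of the adic space
$\Sh_{K,E_v}^\ad$, the potentially good reduction locus. A classical point belongs to it exactly
when the $G^\ad$-valued $\ell$-adic Galois representation at that point is potentially unramified,
for one or equivalently every prime $\ell\neq p$. For a modular curve, it is the locus where
the $j$-invariant is integral.

Their main theorem \cite[Theorems 1.1 and 6.1]{IM} is the following. Fix $\ell\neq p$,
assume the axiom SV6 of \cite{Mil05}, and let $\mathcal{L}_\xi$ be the automorphic
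$\overline{\Q}_\ell$-sheaf given by an algebraic representation $\xi$ of the quotient $G^c$ of $G$
(see \cite[III]{Mil90}). Then, for every prime $p'$, the kernel and the cokernel of
\[
 \varinjlim_K H^i_c(\Sh^\pg_{K,\overline{E}_v},\mathcal{L}_\xi)\longrightarrow
 \varinjlim_K H^i_c(\Sh_{K,\overline{E}_v},\mathcal{L}_\xi)
\]
have no supercuspidal $G(\Q_{p'})$-subquotient. We prove the existence of $\Sh_K^\pg$ afresh,
and then show that this kernel and cokernel are zero.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
 For every neat $K$ and every $i$, the natural map
 \[
  H^i_c(\Sh^\pg_{K,\overline{E}_v},\mathcal{L}_\xi)\longrightarrow
  H^i_c(\Sh_{K,\overline{E}_v},\mathcal{L}_\xi)
 \]
 is an isomorphism. The same is true with coefficients in $\overline{\F}_\ell$.
\end{thm}

The idea is visible on a modular curve. A point of bad reduction corresponds to a Tate curve,
and the valuation $\delta>0$ of its period measures the distance from the good reduction locus.
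Finiteness of cohomology implies, for formal reasons, that a relative cohomology class on
the region $0<\delta\le 1$ dies on a thin collar $0<\delta\le\varepsilon$.
Now take a prime $q\neq p,\ell$. One branch of the Hecke correspondence at $q$ raises the period
to its $q$-th power. This branch exists whatever the level at $p$ is, it multiplies $\delta$ by $q$,
and it is injective on cohomology because its degree is prime to $\ell$.
Iterating it spreads the vanishing from the collar to the whole bad reduction locus.
In general we argue in this way on each stratum of constant toric rank.
The required element of the group at $q$ is obtained by applying the Jacobson--Morozov theorem
to the monodromy operator at one point.

Let us compare this with earlier work. Imai and Mieda partition $\Sh^\ad_{K,E_v}$ according to
adelic conjugates of admissible rational parabolic subgroups, using monodromy filtrations at all
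primes, $1$-motives and mixed Hodge theory. They then show that the cohomology of the
boundary pieces is admissible and parabolically induced.
Lan and Stroh \cite{LS1,LS2} obtained an isomorphism in the PEL and Hodge type cases,
by studying nearby cycles on toroidal compactifications of integral models at arbitrary level,
such as those of \cite{Mad}. Wu \cite{Wu} constructed such compactifications for abelian type and
extended the results on nearby cycles to them. So in those cases it is the proof of
Theorem \ref{thm:intro}, and not the statement, that is offered as new.
The proof below needs no integral model or compactification of $\Sh_K$, no rational boundary
components of $(G,X)$, and no smooth representation theory. Like \cite{IM}, it uses the
Faltings--Chai compactification of a Siegel modular variety with good reduction.
The partition theorem of \cite{IM} is neither used nor reproved.

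Several ingredients are borrowed. Stratifying by the toric rank, subdividing by the position
of a subspace of the Tate module, and passing through the adjoint group are all taken from
\cite{IM}; we prove the forms of them that we need.
The Hecke maps of Section \ref{sec:partition} are non-archimedean counterparts of the local Hecke
operators of Looijenga \cite{Loo}. Spreading a property from a small neighborhood by a
Hecke operator (there at $p$) is familiar from the work of Buzzard \cite{Buz} and Scholze \cite{Sch}.
That thin collars are invisible to cohomology is in the spirit of Huber \cite{Hub98a}.

The paper is organized as follows.
Section \ref{sec:Berkovich} recalls some facts on Berkovich spaces and proves a vanishing lemma.
Section \ref{sec:degeneration} defines the function $\delta$ and computes its behavior under isogenies.
Section \ref{sec:Shimura} introduces the connected Shimura varieties on which we work,
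and constructs $\Sh_K^\pg$.
Section \ref{sec:partition} constructs the Hecke maps that rescale $\delta$.
Section \ref{sec:cohomology} contains the comparison of cohomology.

\bigbreak

\noindent{\bfseries Notation}\quad
We fix primes $\ell\neq p$ and an odd prime $q\neq p,\ell$.
We write $\Qpbar$ for $\overline{E}_v$ and $C$ for its completion.
We fix an isomorphism of $E$-algebras $\C\cong\Qpbar$, and use it to view complex varieties as
varieties over $\Qpbar$.

An \emph{algebraic point} of a scheme is a $\Qpbar$-valued point. A \emph{geometric point} is a point
with values in an algebraically closed extension $k$ of $C$ which is complete for a real valuation
$\val$ extending that of $C$, where $\val(p)=1$.
For a scheme $T$ of finite type over $\Z_p$ or $\Qpbar$, the Berkovich space of $T_C$ is denoted by $T^\an$.

\section{Preliminaries on Berkovich spaces}\label{sec:Berkovich}
Analytic spaces are Hausdorff and strictly $C$-analytic, and a \emph{domain} is a strictly analytic
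domain. We write $H^i(Y)$ for the \'etale cohomology of $Y$ with coefficients in $\F_\ell$, and
$H^i_\cpt(Y)$ for Berkovich's cohomology with compact support. They agree when $Y$ is compact.
The symbol $H^i_c$ is reserved for schemes and adic spaces.

We use the following standard facts.
\begin{itemize}
 \item[(B1)] If $Y$ is a compact domain in the analytification of a smooth variety, then $H^i(Y)$ is
       finite (\cite[Proposition 6.1.1 and \S 8.3]{Hub96}).
 \item[(B2)] For a closed domain $Y'\subset Y$ there is a natural long exact sequence
       \[
        \cdots\to H^i_\cpt(Y\setminus Y')\to H^i_\cpt(Y)\to H^i_\cpt(Y')\to\cdots.
       \]
       Moreover $H^i_\cpt$ takes increasing unions of open subsets to inductive limits, and
       disjoint unions to direct sums (\cite[\S 4.3 and \S 5.2]{Ber93}).
 \item[(B3)] Pull-back along a finite \'etale morphism of constant degree prime to $\ell$ is injective
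       on $H^i_\cpt$, since its composite with the trace is multiplication by the degree.
 \item[(B4)] Let $Y$ be the union of a sequence of compact domains $Y_j$, each contained in the interior
       of the next. If all the groups $H^i(Y_j)$ are finite, then $H^i(Y)=\varprojlim_jH^i(Y_j)$
       (\cite[Lemma 6.3.12]{Ber93}).
\end{itemize}

\begin{lem}\label{lem:dense}
 Let $T$ be a smooth variety over $\Qpbar$. Algebraic points are dense in every domain $Y\subset T^\an$.
\end{lem}

\begin{proof}
 The set $Y(C)$ is dense in $Y$ (\cite[Proposition 2.1.15]{Ber90}) and open in $T(C)$.
 By taking \'etale coordinates, we see that $T(\Qpbar)$ is dense in $T(C)$.
\end{proof}

When a space $Z$ carries a real function $\delta$, we put $Z(t)=\{z\in Z\mid\delta(z)\le t\}$.
The parameter $t$ always runs through positive rational numbers, and $\varprojlim_t$ is taken
with respect to the restriction maps as $t\to\infty$.

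\begin{lem}\label{lem:vanishing}
 Let $Z$ and $Z'$ be analytic spaces, each with a continuous function $\delta$ to $\R_{>0}$,
 such that all $Z(t)$ and $Z'(t)$ are domains. Assume the following:
 \begin{enumerate}
  \item The group $H^i_\cpt(Z'(1))$ is finite.
  \item For every $m\ge 0$ there is a finite \'etale morphism $f_m\colon Z'\to Z$ of constant degree
        prime to $\ell$ with $\delta\circ f_m=q^{2m}\delta$.
 \end{enumerate}
 Then $\varprojlim_tH^i_\cpt(Z(t))=0$.
\end{lem}

\begin{proof}
 Since $\delta>0$, the space $Z'(1)$ is the increasing union of the open subsets
 $Z'(1)\setminus Z'(\varepsilon)$ for rational $0<\varepsilon<1$.
 By (i) and (B2), all of $H^i_\cpt(Z'(1))$ comes from one of them. For this $\varepsilon$,
 the lower arrow in the commutative diagram
 \[
 \xymatrix{
  H^i_\cpt(Z(q^{2m}))\ar[r]\ar[d]_-{f_m^*}&H^i_\cpt(Z(q^{2m}\varepsilon))\ar[d]^-{f_m^*}\\
  H^i_\cpt(Z'(1))\ar[r]&H^i_\cpt(Z'(\varepsilon))
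 }
 \]
 is zero by (B2). The vertical arrows are injective by (B3), so the upper arrow is zero for every $m$.
 As $q^{2m}\varepsilon\to\infty$, the projective limit vanishes.
\end{proof}

\section{Rigid geometry and degenerating abelian varieties}\label{sec:degeneration}
\subsection{Toric rank and depth}
Fix a lattice $L$ of rank $2n$ with a perfect alternating form. Put $V=L\otimes\Q$, and let
$K(q)\subset\GSp(L\otimes\widehat{\Z})$ be the principal congruence subgroup of level $q$.
Let $\M$ be the moduli scheme over $\Z_p$ of principally polarized abelian schemes of dimension $n$
with full level $q$ structure. Its generic fiber is the Siegel modular variety of level $K(q)$.

Choose a smooth projective $\GL_n(\Z)$-admissible decomposition $\Sigma$ of the cone of positive
semi-definite forms on $\R^n$ with rational radical.
By \cite[IV.6.7 and V.5.8]{FC}, it gives a smooth projective $\Z_p$-scheme $\Mbar$ in which $\M$ is
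the complement of a relative normal crossings divisor $D$. The universal abelian scheme extends to
a semi-abelian scheme $\mathcal{A}$ over $\Mbar$. The toric rank of its fibers is upper
semicontinuous, and is positive exactly on $D$.

\begin{defn}
 A geometric point $x\in\M(k)$ extends uniquely to $\Mbar(\mathcal{O}_k)$.
 Let $\mathcal{A}_x$ be the resulting semi-abelian scheme over $\mathcal{O}_k$, and $A_x$ its generic fiber.
 \begin{enumerate}
  \item We write $\rho(x)$ for the toric rank of the special fiber of $\mathcal{A}_x$.
  \item The \emph{depth} of $x$ is $\delta(x)=\val(f(x))\in\R_{\ge 0}$, where $f$ is a local equation
        of $D$ at the specialization of $x$.
  \item We put $T^f_x=\varprojlim_m\mathcal{A}_x[q^m](\mathcal{O}_k)\subset T_qA_x$ and
        $V^f_x=T^f_x\otimes\Q\subset V_qA_x$.
 \end{enumerate}
\end{defn}

These do not change when $k$ is enlarged. In particular, $\rho$ and $\delta$ are functions on $\M^\an$.
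Each of them vanishes exactly on the generic fiber of the $p$-adic completion of $\M$.

\begin{lem}\label{lem:basic}
 \begin{enumerate}
  \item\label{item:compact} The function $\delta$ is continuous, and $\{\rho\le r,\ \delta\le t\}$ is
        a compact domain in $\M^\an$ for all $r$ and $t$.
  \item\label{item:summand} The module $T^f_x$ is a direct summand of $T_qA_x$ of corank $\rho(x)$,
        and its reduction modulo $q^m$ is $\mathcal{A}_x[q^m](\mathcal{O}_k)$.
  \item\label{item:isogeny} For $x,y\in\M(k)$, every quasi-isogeny $A_x\to A_y$ maps $V^f_x$ onto $V^f_y$.
 \end{enumerate}
\end{lem}

\begin{proof}
 Let $\mathcal{U}\subset\Mbar$ be an affine open subset on which $D$ has an equation $f$.
 The points specializing into $\mathcal{U}$ form an affinoid domain in $\Mbar{}^\an$.
 On it $\delta$ is given by $\val(f)$, and $\val(f)\le t$ defines an affinoid domain contained in $\M^\an$.
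 Both $\Mbar$ and its open subset where the toric rank is at most $r$ are finite unions of such
 $\mathcal{U}$. This proves \ref{item:compact}.

 The scheme $\mathcal{A}_x[q^m]$ is separated and \'etale over the strictly henselian ring $\mathcal{O}_k$.
 Hence its sections inject into the generic fiber and correspond bijectively to the points of the
 special fiber. The latter form the $q^m$-torsion of a group isomorphic to $(\Q_q/\Z_q)^{2n-\rho(x)}$,
 which gives \ref{item:summand}.

 For \ref{item:isogeny}, it is enough to extend homomorphisms $A_x\to A_y$ to
 $\mathcal{A}_x\to\mathcal{A}_y$. Over a normal noetherian base this is \cite[I.2.7]{FC}.
 Our case follows, since $\mathcal{O}_k$ is a filtered union of normal $\Z_p$-algebras of finite type.
\end{proof}

\subsection{Depth and isogenies}
Let $x$ be an algebraic point of $\M$. We recall two facts from the theory of degeneration.
\begin{itemize}
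 \item[(D1)] The period lattice $Y_x$ of $A_x$ is a free $\Z$-module of rank $\rho(x)$, and
       $T_qA_x/T^f_x\cong Y_x\otimes\Z_q$. The lattice and the isomorphism are functorial in $A_x$.
       The polarization and the valuations of the periods give a positive definite form $B_x$ on $Y_x$,
       the monodromy pairing. A quasi-isogeny preserving the polarizations induces an isometry of
       the period lattices tensored with $\Q$ (\cite[III, \S 7 and \S 10]{FC}).
 \item[(D2)] Suppose that $x$ specializes to the stratum of a cone of $\Sigma$ with primitive generators
       $b_1,\dots,b_e$. Let $z_1,\dots,z_e$ be local equations of the corresponding branches of $D$.
       Then there is a surjection $\Z^n\to Y_x$ under which $B_x$ pulls back to
       $q\sum_j\val(z_j(x))\,b_j$. This is part of the description of $\Mbar$ along its strata
       (\cite[IV.5.7 and IV.6.7]{FC}); the factor $q$ comes from the level.
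\end{itemize}
By a \emph{$q$-isogeny} we mean a quasi-isogeny $u$ such that $u$ and $u^{-1}$ become homomorphisms
after multiplication by a power of $q$.

\begin{lem}\label{lem:scaling}
 Let $x$, $y$ be algebraic points of $\M$, and $u\colon A_y\to A_x$ a $q$-isogeny preserving the
 polarizations. Assume that the image of $u(T_qA_y)$ in $V_qA_x/V^f_x$ is $q^m$ times the image of
 $T_qA_x$. Then $\delta(y)=q^{2m}\delta(x)$.
\end{lem}

\begin{proof}
 By (D1), the lattices $u(Y_y)$ and $q^mY_x$ agree after inverting $q$, and also after tensoring
 with $\Z_q$. Hence they are equal, and $(Y_y,B_y)\cong(Y_x,q^{2m}B_x)$.

 Let $\psi$ be the function which is linear on each cone of $\Sigma$ and takes the value $1/q$ at the
 primitive generator of each ray. It is $\GL_n(\Z)$-invariant, so its value at the pull-back of $B_x$
 under a surjection $\Z^n\to Y_x$ depends only on the isometry class of $(Y_x,B_x)$.
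 By (D2), this value is $\sum_j\val(z_j(x))=\delta(x)$. The same holds for $y$, and $\psi$ is
 homogeneous of degree one.
\end{proof}

\section{Shimura varieties}\label{sec:Shimura}
\subsection{Connected Shimura varieties}\label{subsec:connected}
For the general facts used in this section, see \cite{Del79} or \cite{Mil05}.
Choose a Shimura datum $(G',X')$ with the same adjoint datum as $(G,X)$, together with an embedding
into the Siegel datum of a symplectic space $V=L\otimes\Q$ as above.
The group $G^\ad(\Q)$ is dense in $G^\ad(\R)$. So, after changing the identification of the adjoint data
by an inner automorphism, $X$ and $X'$ have a connected component $X^+$ in common.
Let $H$ be the simply connected cover of $G^\ad$. It maps to both $G$ and $G'$, and acts
symplectically on $V$ with finite kernel. Put $L_q=L\otimes\Z_q$ and $W=L\otimes\Q_q$.

Let $J^q\subset H(\A^{\infty,q})$ be any compact open subgroup stabilizing $L\otimes\widehat{\Z}^q$;
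we omit it from the notation. Call a compact open subgroup $J\subset H(\Q_q)$ \emph{small} if it is a
torsion-free pro-$q$ group which stabilizes $L_q$ and acts trivially on $L/qL$.
For small $J$, let $S_J$ be the smooth variety with
\[
 S_J(\C)=H(\Q)\backslash X^+\times H(\A^\infty)/JJ^q=(H(\Q)\cap JJ^q)\backslash X^+,
\]
where the second equality is strong approximation.
The group $H(\Q_q)$ acts on the right on $\widetilde{S}=\varprojlim_JS_J$, and
$\widetilde{S}\to S_J$ is a $J$-torsor.

Put $K'=G'(\A^\infty)\cap K(q)$. We have morphisms
\[
 S_J\longrightarrow\Sh_{K'}(G',X')_{\Qpbar}\longrightarrow\M_{\Qpbar}.
\]
The first is finite \'etale, and the second is finite by \cite[Proposition 1.15]{Del71}.
We pull back $\mathcal{A}$, $\rho$ and $\delta$ along the composite, and put
\[
 U_{J,r}=\{x\in S_J^\an\mid\rho(x)\le r\},\qquad Z_{J,r}=\{x\in S_J^\an\mid\rho(x)=r\}.
\]
By Lemma \ref{lem:basic} \ref{item:compact}, each $U_{J,r}(t)$ is a compact domain.
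Hence $U_{J,r}$ is a closed domain and $Z_{J,r}$ is open in it.
Note that $U_{J,n}=S_J^\an$ and $U_{J,0}=\{\delta=0\}$.

At a geometric point $x$ of $\widetilde{S}$, the level structure gives an isomorphism
$\eta_x\colon W\to V_qA_x$ with $\eta_x(L_q)=T_qA_x$.
The moduli interpretation of the Siegel tower has the following two consequences.
\begin{itemize}
 \item[(S1)] For $h\in H(\Q_q)$ there is a $q$-isogeny $u\colon A_{xh}\to A_x$ preserving the
       polarizations such that $u\circ\eta_{xh}=\eta_x\circ h$.
 \item[(S2)] Let $x=[s,h]$ be an algebraic point, and $y$ the point $[s,h]$ of the full tower of $(G',X')$.
       Its image in $\Sh_{K'}(G',X')$ is rational over a finite extension $k$ of $\Q_p$, and the formula
       $\sigma y=y\,\phi_y(\sigma)$ defines a homomorphism $\phi_y\colon\Gal(\Qpbar/k)\to K'$.
       Then $A_x$ descends to $k$, where it has semi-abelian reduction. The level structure of $y$,
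       whose $q$-component is $\eta_x$, identifies the Galois action on the Tate modules of $A_x$
       with $\phi_y$.
\end{itemize}

\subsection{Existence of the potentially good reduction locus}
Let $K\subset G(\A^\infty)$ be a neat compact open subgroup.

\begin{lem}\label{lem:cover}
 Let $T$ be a connected component of $\Sh_{K,\Qpbar}$, and $K_1\subset K$ an open subgroup.
 For suitable $g\in G(\A^\infty)$, $J^q$ and small $J$, the map $[s,h]\mapsto[s,hg]$ is a finite \'etale
 Galois covering $\pi\colon S_J\to T$ which factors through $\Sh_{K_1,\Qpbar}$.
\end{lem}

\begin{proof}
 Choose $g$ so that $T$ is the image of $X^+\times\{g\}$. Then $T(\C)=\Gamma\backslash X^+$, where
 the torsion-free arithmetic group $\Gamma\subset G^\ad(\Q)$ is the image of the stabilizer of $X^+$ in
 $G(\Q)\cap gKg^{-1}$. The compact group $gKg^{-1}$ acts by conjugation on $H(\Q_q)$ and
 $H(\A^{\infty,q})$. So we can choose $J$ and $J^q$ stable under it, and so small that $JJ^q$ maps into
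 $gK_1g^{-1}$. Then $H(\Q)\cap JJ^q$ embeds in $\Gamma$ as a normal subgroup of finite index.
\end{proof}

Let $z$ be a classical point of $\Sh^\ad_{K,E_v}$, that is, a point whose residue field $\kappa_z$ is
finite over $E_v$. The Shimura tower over $\Sh_K$ is a torsor under a quotient of $K$ by a subgroup
of the center of $G(\A^\infty)$. Its fiber at $z$ gives, for each prime $p'$, a homomorphism
$\phi^\ad_{z,p'}\colon\Gal(\overline{\kappa}_z/\kappa_z)\to G^\ad(\Q_{p'})$ up to conjugacy.

\begin{defn}
 We call $z$ \emph{$p'$-good} if the composite of $\phi^\ad_{z,p'}$ with every algebraic representation
 of $G^\ad$ is potentially unramified (if $p'\neq p$) or potentially crystalline (if $p'=p$).
\end{defn}

The next lemma shows that this condition is independent of $p'$. It is the condition
called potentially good reduction in \cite{IM}.

\begin{lem}\label{lem:good}
 Let $\pi$ be as in Lemma \ref{lem:cover}, $x$ an algebraic point of $S_J$, and $z$ the classical point
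 under $\pi(x)$. For any prime $p'$, the point $z$ is $p'$-good if and only if $\rho(x)=0$.
\end{lem}

\begin{proof}
 Write $x=[s,1]$ and take $y$ as in (S2). The images of $y$ and of $[s,g]$ in the tower of the adjoint
 datum differ by the Hecke action of $g$. By the functoriality of canonical models, $\phi^\ad_{z,p'}$ is
 therefore conjugate, on an open subgroup, to the projection of $\phi_y$ to $G^\ad(\Q_{p'})$.

 The faithful representation $V$ of $G'$ gives the semistable Galois representation $V_{p'}A_x$.
 Hence every representation of $G'$ gives a semistable one. Their monodromy operators
 (on $D_{\mathrm{st}}$ if $p'=p$) are functorial and compatible with tensor products.
 So, after an extension of scalars, they come from one nilpotent element $N$ of $\Lie G'$.
 The point $z$ is $p'$-good if and only if $N$ maps to zero in $\Lie G^\ad$. As $N$ is nilpotent and $G'$
 is reductive, this means $N=0$. This in turn means that $A_x$ has good reduction, by the
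 N\'eron--Ogg--Shafarevich criterion if $p'\neq p$, and by its crystalline analogue \cite{CI} if $p'=p$.
\end{proof}

\begin{prop}\label{prop:existence}
 There is a unique quasi-compact open subset $\Sh_K^\pg\subset\Sh^\ad_{K,E_v}$ whose classical points are
 the points of potentially good reduction. These subsets are compatible with inverse images under
 changes of level and the Hecke action. For any $\pi$ as in Lemma \ref{lem:cover},
 the inverse image of $\Sh_K^\pg$ corresponds to the domain $U_{J,0}\subset S_J^\an$.
\end{prop}

\begin{proof}
 The variety $S_J$ and its maps to $\Sh_K$ and $\M$ descend to a finite extension of $E_v$.
 In the adic space of such a model, take the inverse image of the generic fiber of the $p$-adic completion
 of $\M$. It is a quasi-compact open subset, and it corresponds over $C$ to $U_{J,0}$.
 Its image under the finite \'etale map to $\Sh^\ad_{K,E_v}$ is again quasi-compact and open.
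 Let $\Sh_K^\pg$ be the union of these images, one for each component $T$.
 It has the required classical points by Lemma \ref{lem:good}.
 A quasi-compact open subset is determined by its classical points (\cite[Corollary 4.3]{Hub93}).
 This gives the uniqueness and, with Lemma \ref{lem:good}, the last assertion.
 It also gives the compatibilities, since changes of level and the Hecke action alter
 $\phi^\ad_{z,p'}$ only by conjugation and restriction to open subgroups.
\end{proof}

\section{Partition and Hecke action}\label{sec:partition}
\subsection{Partition of the strata}
We keep the notation of Section \ref{subsec:connected}.
For a geometric point $x$ of $\widetilde{S}$, put $F_x=\eta_x^{-1}(V^f_x)$.
This is a subspace of $W$ of codimension $\rho(x)$.
By (S1) and Lemma \ref{lem:basic} \ref{item:isogeny}, we have
\begin{equation}\label{eq:equivariance}
 F_{xh}=h^{-1}F_x\qquad(h\in H(\Q_q)).
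\end{equation}
Hence the orbit $JF_x$ depends only on the point of $S_J^\an$ under $x$.
For a subspace $F\subset W$ of codimension $r$, let $Z_{J,F}\subset Z_{J,r}$ be the set where this
orbit is $JF$. Thus $Z_{J,r}$ is the disjoint union of the sets $Z_{J,F}$, one for each $J$-orbit.

\begin{lem}\label{lem:open}
 The set $Z_{J,F}$ is open and closed in $Z_{J,r}$.
\end{lem}

\begin{proof}
 Fix $m\ge 1$. Let $F_{x,m}$ be the image of $F_x\cap L_q$ in $L/q^mL$, and $J(m)$ the kernel of the action
 of $J$ on $L/q^mL$. Each $\lambda\in L/q^mL$ defines a section of $\mathcal{A}$ over $S_{J(m)}$.
 By Lemma \ref{lem:basic} \ref{item:summand}, we have $\lambda\in F_{x,m}$ if and only if this section
 sends $x$ into the generic fiber of the $p$-adic completion of $\mathcal{A}$. That generic fiber is a
 compact subset of $\mathcal{A}^\an$, so the condition is closed on $S_{J(m)}^\an$.

 On $Z_{J(m),r}$ the order of $F_{x,m}$ is constant. Therefore $x\mapsto F_{x,m}$ has closed fibers there.
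 Since $Z_{J(m),r}\to Z_{J,r}$ is a closed surjection, the function $x\mapsto JF_{x,m}$ on $Z_{J,r}$ has
 closed fibers too. It takes finitely many values, so it is constant on each connected component.
 This holds for all $m$ and $J$ is compact, so $JF_x$ is constant on each connected component.
 Finally, the components are open because analytic spaces are locally connected.
\end{proof}

We now fix $F$, and write $P$ for its stabilizer in $H(\Q_q)$.

\begin{lem}\label{lem:degree}
 Let $J_1$, $J_2$ be small, and let $h\in P$ satisfy $h^{-1}J_1h\subset J_2$. Then the action of $h$ induces
 a finite \'etale morphism $Z_{J_1,F}\to Z_{J_2,F}$ of degree $[J_2\cap P:h^{-1}J_1h\cap P]$.
\end{lem}

\begin{proof}
 By \eqref{eq:equivariance}, $h$ induces an isomorphism $Z_{J_1,F}\cong Z_{h^{-1}J_1h,F}$.
 So we may assume $h=1$. By Lemma \ref{lem:open}, $Z_{J_1,F}$ is open and closed in the inverse image of
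 $Z_{J_2,F}$, hence finite \'etale over $Z_{J_2,F}$. A geometric point of $Z_{J_2,F}$ lifts to a point $x$ of
 $\widetilde{S}$ with $F_x=F$. The points of $S_{J_1}$ above it are the images of $xj$ for $j\in J_2/J_1$.
 Such an image lies in $Z_{J_1,F}$ if and only if $j^{-1}F\in J_1F$, that is, $j\in(J_2\cap P)J_1$.
\end{proof}

\subsection{Rescaling the depth}

\begin{prop}\label{prop:rescaling}
 Let $J$ be small, and assume that $F\neq W$ and $Z_{J,F}\neq\varnothing$.
 Then there is an open subgroup $J'\subset J$ with the following property: for every $m\ge 0$ there is a
 finite \'etale morphism $f_m\colon Z_{J',F}\to Z_{J,F}$, whose degree is constant and a power of $q$,
 such that $\delta\circ f_m=q^{2m}\delta$.
\end{prop}

\begin{proof}
 We first construct an element $a\in P$.
 By Lemmas \ref{lem:dense} and \ref{lem:open}, there is an algebraic point $x$ of $\widetilde{S}$ with $F_x=F$.
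 Take $k$ as in (S2). Since $A_x$ has semi-abelian reduction, the inertia group of $k$ acts on
 $W\cong V_qA_x$ with image $1+\Z_qN$, where $N^2=0$ and $\Ker N=F$
 (\cite[Expos\'e IX, \S 2 and \S 3]{SGA7}).
 By (S2), $N$ lies in $\Lie G'_{\Q_q}$. Being nilpotent, it lies in the derived algebra $\Lie H_{\Q_q}$.
 In particular $NW=F^\perp$.

 The Jacobson--Morozov theorem attaches to $N$ a homomorphism $\SL_2\to H_{\Q_q}$.
 As $N^2=0$, the space $W$ is a sum of trivial and standard representations of $\SL_2$.
 So the diagonal torus gives a grading
 \[
  W=W_{-1}\oplus W_0\oplus W_1,\qquad F^\perp=W_{-1},\qquad F=W_{-1}\oplus W_0,
 \]
 and an element $a\in H(\Q_q)$ acting on $W_j$ by $q^j$. It belongs to $P$ and acts on $W/F$ by $q$.

 Next we choose $J'$. The Lie algebra of $P$ preserves $F$ and $F^\perp$, so it is contained in
 $\bigoplus_{i\le j}\Hom(W_j,W_i)$. Hence $\Ad(a^{-1})$ is diagonalizable on $\Lie P$ with eigenvalues
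 among $1$, $q$, $q^2$. Let $\mathfrak{p}\subset\Lie P$ be a sufficiently small lattice spanned by eigenvectors.
 Then $\exp\mathfrak{p}$ is a neighborhood of $1$ in $J\cap P$, and $a^{-1}(\exp\mathfrak{p})a\subset\exp\mathfrak{p}$.
 Take an open subgroup $J'\subset J$ with $J'\cap P\subset\exp\mathfrak{p}$. Then
 $a^{-m}(J'\cap P)a^m\subset J$ for every $m\ge 0$.

 It follows that $J_m=J'\cap a^mJa^{-m}$ satisfies $J_m\cap P=J'\cap P$.
 Lemma \ref{lem:degree} gives finite \'etale morphisms
 \[
  Z_{J',F}\xleftarrow{\ \ 1\ \ }Z_{J_m,F}\xrightarrow{\ a^m\ }Z_{J,F}.
 \]
 The left one has degree one, so it is an isomorphism. The degree of the right one is the index of an open
 subgroup of the pro-$q$ group $J\cap P$. Let $f_m$ be the resulting morphism $Z_{J',F}\to Z_{J,F}$.

 Finally, let $x$ be any algebraic point of $\widetilde{S}$ with $F_x=F$. The $q$-isogeny of (S1) carries
 $T_qA_{xa^m}$ to $\eta_x(a^mL_q)$, and the image of $a^mL_q$ in $W/F$ is $q^m$ times that of $L_q$.
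 So $\delta(xa^m)=q^{2m}\delta(x)$ by Lemma \ref{lem:scaling}. Thus $\delta\circ f_m=q^{2m}\delta$ at
 algebraic points, and hence everywhere by Lemma \ref{lem:dense} and the continuity of $\delta$.
\end{proof}

\section{Cohomology of Shimura varieties}\label{sec:cohomology}
\subsection{The connected case}

\begin{prop}\label{prop:connected}
 For small $J$, the restriction $H^i(S_J^\an)\to H^i(U_{J,0})$ is an isomorphism for every $i$.
\end{prop}

\begin{proof}
 Let $1\le r\le n$. By (B2) we have long exact sequences
 \begin{equation}\label{eq:les}
  \cdots\to H^i_\cpt(Z_{J,r}(t))\to H^i(U_{J,r}(t))\to H^i(U_{J,r-1}(t))\to\cdots,
 \end{equation}
 compatible with restriction in $t$. All their terms are finite by (B1).
 By Lemma \ref{lem:open},
 \[
  H^i_\cpt(Z_{J,r}(t))=\bigoplus_FH^i_\cpt(Z_{J,F}(t)),
 \]
 where $F$ runs through the $J$-orbits of subspaces of codimension $r$.
 So the groups $H^i_\cpt(Z_{J,F}(t))$ are finite, and this holds for every small $J$.
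 Since $\delta>0$ where $\rho>0$, Proposition \ref{prop:rescaling} allows us to apply
 Lemma \ref{lem:vanishing} to $Z=Z_{J,F}$ and $Z'=Z_{J',F}$.
 We get $\varprojlim_tH^i_\cpt(Z_{J,F}(t))=0$ for all $F$ and $i$.
 The group $\varprojlim_tH^i_\cpt(Z_{J,r}(t))$ embeds in the product of these limits, so it vanishes too.

 Projective limits of finite groups are exact. Hence \eqref{eq:les} shows that the restriction maps
 \[
  \varprojlim_tH^i(U_{J,n}(t))\to\varprojlim_tH^i(U_{J,n-1}(t))\to\cdots\to\varprojlim_tH^i(U_{J,0}(t))
 \]
 are isomorphisms. The first group is $H^i(S_J^\an)$ by (B4). The last is $H^i(U_{J,0})$,
 because $U_{J,0}(t)=U_{J,0}$.
\end{proof}

\subsection{Comparison of cohomology}
For adic spaces, the subscript $\overline{E}_v$ means base change to $C$.
We use the same letter for a sheaf on $\Sh_K$ and for its pull-backs.
The natural map below is the extension by zero from $\Sh_K^\pg$ to $\Sh_K^\ad$, followed by Huber's
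identification of the compactly supported cohomology of a variety with that of its adic space
(\cite[Theorem 5.7.2]{Hub96} for torsion sheaves, \cite[\S 4]{Hub98b} for $\ell$-adic sheaves).

\begin{thm}\label{thm:main}
 Let $(G,X)$ be of preabelian type and $K$ neat. Let $\mathcal{F}$ be one of the following sheaves on
 $\Sh_{K,\overline{E}_v}$:
 \begin{enumerate}
  \item\label{item:torsion} a locally constant sheaf of finite $\Z/\ell^m\Z$-modules which becomes constant on
        $\Sh_{K_1,\overline{E}_v}$ for some open subgroup $K_1\subset K$, or the constant sheaf $\overline{\F}_\ell$;
  \item\label{item:adic} an automorphic sheaf $\mathcal{L}_\xi$ as in the introduction.
 \end{enumerate}
 Then the natural map
 $H^i_c(\Sh^\pg_{K,\overline{E}_v},\mathcal{F})\to H^i_c(\Sh_{K,\overline{E}_v},\mathcal{F})$
 is an isomorphism for every $i$.
\end{thm}

\begin{proof}
 Consider \ref{item:torsion}. The case of $\overline{\F}_\ell$ follows from that of $\F_\ell$ by extension of
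 scalars, so let $\mathcal{F}$ be finite. Let $T$ be a connected component of $\Sh_{K,\overline{E}_v}$, and
 $T^\pg\subset T^\an$ the compact domain corresponding to $\Sh_K^\pg$.
 Take $\pi\colon S_J\to T$ as in Lemma \ref{lem:cover}.
 Then $\pi^*\mathcal{F}$ is constant, hence a successive extension of copies of $\F_\ell$, and
 $\pi^{-1}(T^\pg)=U_{J,0}$ by Proposition \ref{prop:existence}.
 By Proposition \ref{prop:connected} and the Hochschild--Serre spectral sequences for $\pi$,
 the restriction $H^i(T^\an,\mathcal{F})\to H^i(T^\pg,\mathcal{F})$ is an isomorphism for all $i$.
 Berkovich spaces and the associated adic spaces have the same cohomology with these coefficients
 (\cite[\S 8.3]{Hub96}). Therefore
 \begin{equation}\label{eq:ordinary}
  H^i(\Sh^\ad_{K,\overline{E}_v},\mathcal{F})\xrightarrow{\ \cong\ }H^i(\Sh^\pg_{K,\overline{E}_v},\mathcal{F})
  \qquad\text{for all $i$.}
 \end{equation}

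 Both adic spaces are smooth, separated and taut, of pure dimension $d=\dim\Sh_K$.
 For such a space $Y$, Poincar\'e duality (\cite[\S 7.5]{Hub96}) gives
 \[
  \Hom\bigl(H^i_c(Y,\mathcal{F}),\Z/\ell^m\Z\bigr)\cong H^{2d-i}(Y,\mathcal{F}^\vee(d)),
 \]
 and extension by zero is dual to restriction. By \eqref{eq:ordinary} for $\mathcal{F}^\vee(d)$,
 the dual of our map is an isomorphism. Hence so is the map itself.

 Consider \ref{item:adic}. The representation $\xi$ is defined over a finite extension of $\Q_\ell$, and
 there it has a $K$-stable lattice. The reductions of the lattice modulo $\ell^m$ give sheaves $\mathcal{F}_m$
 as in \ref{item:torsion}, and $\mathcal{L}_\xi$ is obtained from the system $(\mathcal{F}_m)_m$ by extension of scalars.
 For $Y=\Sh_{K,\overline{E}_v}$ we have
 \[
  H^i_c\bigl(Y,(\mathcal{F}_m)_m\bigr)=\varprojlim_mH^i_c(Y,\mathcal{F}_m).
 \]
 The same holds for $Y=\Sh^\pg_{K,\overline{E}_v}$, as it is separated and quasi-compact
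 (\cite[Theorem 3.1]{Hub98b}). So \ref{item:adic} follows from \ref{item:torsion}.
\end{proof}

\begin{cor}[{\cite[Theorems 1.1 and 6.1, and \S 6.3]{IM}}]
 Let $\mathcal{F}$ be $\mathcal{L}_\xi$ or $\overline{\F}_\ell$, and let $p'$ be any prime.
 Let $K$ run either through all compact open subgroups of $G(\A^\infty)$, or through those of the form
 $K_{p'}K^{p'}$ with $K^{p'}$ fixed. Then
 \[
  \varinjlim_KH^i_c(\Sh^\pg_{K,\overline{E}_v},\mathcal{F})\longrightarrow
  \varinjlim_KH^i_c(\Sh_{K,\overline{E}_v},\mathcal{F})
 \]
 is an isomorphism. In particular, no supercuspidal representation of $G(\Q_{p'})$ is a subquotient of
 its kernel or cokernel.
\end{cor}

\begin{proof}
 Neat subgroups are cofinal in both systems, so this follows from Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{Hub98b}

\bibitem[Ber90]{Ber90}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields},
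Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93}
V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces},
Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[Buz03]{Buz}
K.~Buzzard, \emph{Analytic continuation of overconvergent eigenforms},
J. Amer. Math. Soc. \textbf{16} (2003), 29--55.

\bibitem[CI99]{CI}
R.~Coleman and A.~Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties},
Duke Math. J. \textbf{97} (1999), 171--215.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Travaux de Shimura}, S\'eminaire Bourbaki, Exp. 389,
Lecture Notes in Math. 244, Springer, 1971, 123--165.

\bibitem[Del79]{Del79}
P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de
mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 247--289.

\bibitem[FC90]{FC}
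G.~Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties},
Ergeb. Math. Grenzgeb. (3) 22, Springer, 1990.

\bibitem[Hub93]{Hub93}
R.~Huber, \emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem[Hub96]{Hub96}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces},
Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Hub98a]{Hub98a}
R.~Huber, \emph{A finiteness result for the compactly supported cohomology of rigid analytic varieties},
J. Algebraic Geom. \textbf{7} (1998), 313--357.

\bibitem[Hub98b]{Hub98b}
R.~Huber, \emph{A comparison theorem for $\ell$-adic cohomology},
Compositio Math. \textbf{112} (1998), 217--235.

\bibitem[IM20]{IM}
N.~Imai and Y.~Mieda, \emph{Potentially good reduction loci of Shimura varieties},
Tunisian J. Math. \textbf{2} (2020), 399--454; arXiv:1611.04839.

\bibitem[LS18a]{LS1}
K.-W. Lan and B.~Stroh, \emph{Nearby cycles of automorphic \'etale sheaves},
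Compositio Math. \textbf{154} (2018), 80--119.

\bibitem[LS18b]{LS2}
K.-W. Lan and B.~Stroh, \emph{Nearby cycles of automorphic \'etale sheaves, II},
Springer Proc. Math. Stat. 245, Springer, 2018, 83--106.

\bibitem[Loo88]{Loo}
E.~Looijenga, \emph{$L^2$-cohomology of locally symmetric varieties},
Compositio Math. \textbf{67} (1988), 3--20.

\bibitem[Mad19]{Mad}
K.~Madapusi Pera, \emph{Toroidal compactifications of integral models of Shimura varieties of Hodge type},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 393--514.

\bibitem[Mil90]{Mil90}
J.~S. Milne, \emph{Canonical models of (mixed) Shimura varieties and automorphic vector bundles},
Automorphic forms, Shimura varieties, and $L$-functions, Vol. I, Academic Press, 1990, 283--414.

\bibitem[Mil05]{Mil05}
J.~S. Milne, \emph{Introduction to Shimura varieties},
Clay Math. Proc. 4, Amer. Math. Soc., 2005, 265--378.

\bibitem[Sch15]{Sch}
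P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties},
Ann. of Math. (2) \textbf{182} (2015), 945--1066.

\bibitem[SGA7]{SGA7}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I},
Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Wu25]{Wu}
P.~Wu, \emph{Arithmetic compactifications of integral models of Shimura varieties of abelian type},
preprint, 2025, arXiv:2505.09135.

\end{thebibliography}

\end{document}
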